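\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}\newcommand{\ga}{\gamma}\newcommand{\de}{\delta}
\newcommand{\om}{\omega}\newcommand{\si}{\sigma}\newcommand{\ve}{\varepsilon}
\newcommand{\lam}{\lambda}\newcommand{\Lam}{\Lambda}\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}\newcommand{\ti}{\tilde}
\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}\newcommand{\cR}{\mathcal R}\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
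\newcommand{\curl}{\operatorname{curl}}\newcommand{\dv}{\operatorname{div}}
\newcommand{\rRe}{\operatorname{Re}}
\newcommand{\pru}{\noindent{\bf Proof~~}}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\newcommand{\step}[1]{\smallskip\noindent{\it Step #1)}}

\begin{document}

\begin{center}
{\LARGE\bf Soliton Asymptotics and Spin Precession\\[2mm]
for a Moving and Rotating Charge}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the three dimensional Maxwell field coupled to an extended charge which both moves and rotates. The solitons of this system have their angular velocity parallel or orthogonal to the velocity. Under a Wiener condition on the charge density, we prove that every finite energy solution, after subtraction of a free wave, approaches the solitary manifold in the global energy norm, and that the velocity converges. Neither smallness nor neutrality is assumed. We also show that convergence to a single soliton fails. For an open set of localized initial states, the angular velocity becomes orthogonal to the velocity at the exact rate $t^{-1/2}$ and turns around it through an angle of order $\sqrt t$. The proof combines unique continuation for radiationless motions with the approach of Imaykin, Komech and Vainberg to a linearized equation with an embedded zero eigenvalue.
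\end{abstract}

\section{Introduction}

An accelerated charge loses energy by radiation, and so it is expected to settle down to uniform motion. The classical model for this process is the rigid extended electron of Abraham, see \cite{Sp}. A rigid body has rotational as well as translational degrees of freedom, and its own field couples them. In three dimensions the long time behavior has so far been determined only when one of the two is suppressed.

In this paper we keep both. Let $q$ be the position of the particle, $v=\dot q$ its velocity, $p=mv/\sqrt{1-v^2}$ its momentum, and $\om$ its angular velocity. With $y=x-q(t)$ and $j=(v+\om\times y)\rho(y)$, the equations read
\begin{equation}\label{ML}
\begin{gathered}
\dot E=\curl B-j,\qquad \dot B=-\curl E,\qquad \dv E=\rho(y),\qquad \dv B=0,\\
\dot p=\int\big(\rho(y)E+j\times B\big)dx,\qquad
I\dot\om=\int y\times\big(\rho(y)E+j\times B\big)dx .
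\end{gathered}
\end{equation}
The mass $m>0$ and the moment of inertia $I>0$ are arbitrary. The system has solitons, that is, solutions with constant $v$, $\om$ and a comoving field $F_{v,\om}=(E_{v,\om},B_{v,\om})$. They exist exactly when $\om\parallel v$ or $\om\perp v$, see \cite{Sp,KK25}. We call them {\it parallel} and {\it orthogonal} solitons.

Global attraction to solitons for a particle which both moves and rotates is stated as an open problem by Kopylova and Komech in \cite{KKa}. Our first result is that every finite energy solution satisfies
\begin{equation}\label{asy}
v(t)\to v_+,\qquad (E,B)(x,t)\sim F_{v_+,\om(t)}(x-q(t))+W_0(t)\Psi_+,\qquad t\to+\infty,
\end{equation}
in the global energy norm, where $W_0(t)$ is the free Maxwell group and $\om(t)$ becomes parallel or orthogonal to $v_+$. Our second result is that $\om(t)$ in (\ref{asy}) cannot in general be replaced by a constant. For an open set of localized initial states,
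\begin{equation}\label{law0}
|v(t)\cdot\om(t)|\sim c\,t^{-1/2},\qquad |\varphi(t)|\sim c'\sqrt t,\qquad c,c'>0,
\end{equation}
where $\varphi$ is the angle through which $\om$ has turned around $v_+$. Such a solution accumulates at a whole circle of solitons.

We assume that the charge density is real and
\begin{equation}\label{ro}
\rho\in C_0^\infty(\R^3),\qquad \rho(x)=\rho_1(|x|),\qquad \rho(x)=0\ \text{ for }|x|\ge R.
\end{equation}
The rotation is coupled to the field through $\mu(x):=\int_{|x|}^\infty r\rho_1(r)dr$, for which $\na\mu=-x\rho$. We impose the Wiener condition
\begin{equation}\label{W}
\hat\mu(k):=\int e^{ikx}\mu(x)dx\ne0\quad\text{for all }k\in\R^3 .
\end{equation}
Since $\na\hat\rho=-k\hat\mu$ and $\hat\rho$ vanishes at infinity, (\ref{W}) implies the usual Wiener condition $\hat\rho(k)\ne0$, $k\in\R^3$. In particular, the total charge is not zero. For an example with $\rho\ge0$, take any positive multiple of $\mu=e^{-x^2}(\psi*\psi)$, where $0\ne\psi\in C_0^\infty$ is radial and nonincreasing in $|x|$.

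We now describe earlier results. For the particle without rotation, Bambusi and Galgani \cite{BG} proved orbital stability of the solitons. Attraction in local energy seminorms under the Wiener condition was obtained in \cite{KSK} for a scalar field and in \cite{KS00,IKM} for the Maxwell field. Germain \cite{G} proved scattering of all finite energy solutions for small charge. Scattering near the solitary manifold, for a neutral particle of arbitrary coupling strength, is due to Imaykin, Komech and Vainberg \cite{IKV} for the scalar field and to Imaykin, Komech and Spohn \cite{IKS11} for the Maxwell field.

A rotating particle kept at rest by a symmetry of the data was treated in \cite{IKS04} for small charge, and in \cite{Ku,KKa} under nonresonance conditions which allow zeros of $\hat\mu$. Komech and Kopylova \cite{KK25} proved orbital stability of the solitons with $\om=0$ and linear orbital stability of those with $v=0$, for the momentum $p=mv$. In two dimensions, Kopylova \cite{Ko} has recently proved asymptotic stability of moving and rotating solitons for a neutral particle, under a spectral condition. There $\om$ is a scalar, and precession cannot occur. To our knowledge, no attraction result was known in three dimensions with both $v\ne0$ and $\om\ne0$, even for small charge or near a soliton.

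Our proof of (\ref{law0}) develops the key idea of \cite{IKV}. One eliminates the field from the linearized equation by the Laplace transform and is left with a $6\times6$ matrix. Positivity of the energy makes this matrix invertible for $\rRe\lam>0$, and the Wiener condition does so for imaginary $\lam\ne0$. The embedded eigenvalue $\lam=0$ is divided out, and the decay follows from a convolution representation and freezing of the coefficients. Three additional arguments are needed for (\ref{ML}).

I. The radiation of the charge and that of the magnetic moment are added in one amplitude, and could cancel. Hence the Tauberian argument of \cite{KSK,KS00} does not apply directly. We replace the smearing in space by a smearing in time. Unique continuation shows that the resulting electric field is stationary in a moving frame. Its divergence does not contain $\om$, and this separates the two motions.

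II. At an orthogonal soliton, the eigenvalue $\lam=0$ has a Jordan block which describes the precession. We remove it by an explicit nonlinear change of variables.

III. The precession is damped only by a nonlinear effect, and we prove that the damping coefficient is positive. The rate $t^{-1/2}$ is familiar from the Fermi Golden Rule for internal modes \cite{BP,SW}, and from finite dimensional models of a radiating dipole \cite{D}. In our case the frequency is proportional to the decaying amplitude, which gives the angle $\sqrt t$.

The results are stated in Section 2. In Section 3 we write (\ref{ML}) as a family of transport equations. Sections 4--5 contain the proof of (\ref{asy}). In Sections 6--8 we study the dynamics near the orthogonal solitons, and in Section 9 we prove (\ref{law0}). The force and the torque are computed in Appendix A.

\section{Main Results}

\subsection{Existence of Dynamics}

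We write $F=(E,B)$ and $z=(v,\om)\in\cZ:=\{|v|<1\}\times\R^3$.

\begin{definition}
i) $\cE$ is the set of states $Y=(F,q,z)\in L^2(\R^3,\R^6)\times\R^3\times\cZ$ with $\dv E=\rho(\cdot-q)$ and $\dv B=0$, with the induced topology.

ii) $\cF$ is the space of $F\in L^2(\R^3,\R^6)$ with $\dv E=\dv B=0$, and $\cF_\kappa$ is its dense subspace with the norm $\|(1+|x|)^\kappa F\|_{L^2}$.
\end{definition}

\begin{pro}\label{ex}
Let (\ref{ro}) hold. For every $Y_0\in\cE$ the system (\ref{ML}) has a unique solution $Y\in C(\R,\cE)$ with $Y(0)=Y_0$. The energy $\sqrt{m^2+p^2}+\frac12I\om^2+\frac12\|F\|_{L^2}^2$ is conserved. In particular, $z(t)$ stays in a compact subset of $\cZ$, and $|v(t)|\le\bar v<1$.
\end{pro}
\pru In the variables $(F,q,p,\om)$, the system is the skew-adjoint Maxwell operator plus a map which is Lipschitz on bounded sets. This gives a unique local solution. The constraints persist by charge conservation. Finally, $\frac{d}{dt}\frac12\|F\|_{L^2}^2=-\int j\cdot E\,dx=-v\cdot\dot p-I\om\cdot\dot\om$, so the energy is conserved and the solution is global.\qed

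\subsection{Solitary Manifold and Main Results}

For each $z\in\cZ$, the Maxwell equations with the prescribed motion $q=vt$, $\om={\rm const}$ have exactly one solution $F_z(x-vt)$ with $F_z\in L^2$. It satisfies the remaining equations (\ref{ML}) if and only if $(v\cdot\om)\,v\times\om=0$. We recover both facts in Section 3. The corresponding states $(F_z(\cdot-q),q,z)$ form the solitary manifold.

In the following three theorems we assume (\ref{ro}) and (\ref{W}). We consider $t\to+\infty$; the case $t\to-\infty$ follows by time reversal.

\begin{theorem}\label{A}
For every $Y_0\in\cE$ there exist $v_+$ with $|v_+|<1$, a number $\om_\infty\ge0$ and $\Psi_+\in\cF$ such that
\begin{gather}
\dot v(t)\to0,\qquad\dot\om(t)\to0,\qquad v(t)\to v_+,\qquad|\om(t)|\to\om_\infty,\\
\big\|F(t)-F_{v_+,\om(t)}(\cdot-q(t))-W_0(t)\Psi_+\big\|_{L^2}\to0.\label{Fas}
\end{gather}
Moreover, $v_+\cdot\om(t)\to0$, or else $\om(t)$ converges to a vector parallel to $v_+$.
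\end{theorem}

Fix $\kappa>1$. We call a state {\it localized} if $F(q+\cdot)-F_{z'}\in\cF_\kappa$ for some $z'\in\cZ$. The next theorem describes, for localized states, the only case in which Theorem \ref{A} leaves the convergence of $\om(t)$ undecided.

\begin{theorem}\label{B}
Let $Y_0$ be localized and $v_+\cdot\om(t)\to0$. Then exactly one of the following holds.

\noindent{\rm (a)} For some $a_+,\om_+\in\R^3$,
$$v(t)=v_++O(t^{-\kappa}),\quad q(t)=v_+t+a_++O(t^{1-\kappa}),\quad\om(t)=\om_++O(t^{1-\kappa}).$$
{\rm (b)} $v_+\ne0$, $\om_\infty\ne0$, and, with the same sign in both formulas,
\begin{equation}\label{law}
v(t)\cdot\om(t)=\pm\big(c+o(1)\big)t^{-1/2},\qquad \varphi(t)=\pm\big(c'+o(1)\big)\sqrt t .
\end{equation}
Here $\varphi(t)$ is a continuous azimuthal angle of $\om(t)$ around $v_+$. The constants $c,c'>0$ depend only on $\rho,m,I,|v_+|,\om_\infty$. In particular, every $\om\perp v_+$ with $|\om|=\om_\infty$ is a limit point of $\om(t)$.
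\end{theorem}

\begin{theorem}\label{C}
i) Let $z^0=(v^0,\om^0)\in\cZ$ and $v^0\times\om^0\ne0$. Then $v_+\ne0$, $\om_\infty\ne0$ and $v_+\cdot\om(t)\to0$ for all $Y_0$ in a neighborhood of $(F_{z^0},0,z^0)$ in $\cE$.

ii) Let in addition $v^0\cdot\om^0=0$. Then there is an open set ${\cal O}\subset\cF_\kappa\times\cZ$, whose closure contains $(0,z^0)$, such that {\rm (b)} holds for $Y_0=(F_{z^0}+\Phi,0,z)$ whenever $(\Phi,z)\in{\cal O}$.
\end{theorem}

\begin{remarks}\rm
i) By Theorem \ref{C} i), every parallel soliton with $v\ne0$, $\om\ne0$ is unstable. By Theorem \ref{C} ii), every orthogonal soliton with $v\ne0$, $\om\ne0$ has arbitrarily small localized perturbations which converge to no soliton.

ii) We expect (b) to be generic, but we do not prove that it holds on a dense set.

iii) The relativistic form of $p$ is needed only for the bound $\bar v<1$. For $p=mv$, Theorems \ref{A} and \ref{B} hold with the same proofs for all solutions with $\sup_t|v(t)|<1$.
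\end{remarks}

\section{Plane Wave Representation}

\subsection{Transport Form of the Equations}

We use the translation representation of Lax and Phillips \cite{LP}. Let $n$ range over the unit sphere, let $dn$ be the surface measure divided by $8\pi^2$, and put $\xi_\perp=\xi-(n\cdot\xi)n$. A prime denotes $\pa_s$. The map
$$f\mapsto f^\#(s,n)=\pa_s\int_{y\cdot n=s}f(y)\,d^2y$$
is unitary from $L^2(\R^3)$ onto the functions in $L^2(ds\,dn)$ which are odd under $(s,n)\mapsto(-s,-n)$, and $(\pa_kf)^\#=n_k(f^\#)'$. This follows from the Plancherel theorem in polar coordinates.

Let $\cH$ be the space of vector functions $\al\in L^2(ds\,dn)$ with $\al\cdot n=0$, with scalar product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. A subscript ``$-$'' restricts the integration to $s\le R$. Set
$$\cR F=n\times B^\#-E^\#_\perp .$$
The two terms are the even and the odd part of $\cR F$. Hence $\cR:L^2\to\cH$ is a contraction, and $\cR:\cF\to\cH$ is unitary. Applying $\cR$ to the part of $F$ in $|x|>r$, we get
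\begin{equation}\label{loc}
\|\cR F\|_{L^2(|s|>r)}\le\|F\|_{L^2(|x|>r)}.
\end{equation}

Let $\rho_a(s)$ and $\mu_a(s)$ be the integrals of $\rho$ and $\mu$ over the plane $y\cdot n=s$. They are even and supported in $[-R,R]$, and their Fourier transforms have no real zeros by (\ref{W}). In particular $\rho_0:=\int\rho_a\,ds\ne0$ and $\mu_0:=\int\mu_a\,ds\ne0$. For $\zeta=(\zeta_1,\zeta_2)\in\R^3\times\R^3$ and $z\in\cZ$ define
\begin{equation}\label{GT}
\begin{gathered}
\Gamma\zeta=\Gamma_1\zeta_1+\Gamma_2\zeta_2=\rho_a\,\zeta_{1\perp}+\mu_a'\,n\times\zeta_2,\qquad \nu=\nu_v=1-n\cdot v,\\
\al_z=\nu^{-1}\Gamma z,\qquad T\zeta=T_z\zeta=\Gamma\zeta+(n\cdot\zeta_1)\al_z .
\end{gathered}
\end{equation}
The functions $\Gamma\zeta$, $\al_z$, $T\zeta$ are smooth and supported in $|s|\le R$, so the adjoints $\Gamma^*$, $T^*$ act also on $s$-derivatives of elements of $\cH$. We write $D$ for the derivative in $z$. Then $D\al_z=\nu^{-1}T$.

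\begin{lemma}\label{tr}
For a solution of (\ref{ML}) put $\al(t)=\cR[F(q(t)+\cdot,t)]$ and $S=I\om+\Gamma_2^*\al$. Then
\begin{equation}\label{al}
\dot\al+\nu\al'=(\Gamma z)',\qquad \dot p=(T^*\nu\al')_1,\qquad \dot S=\om\times S .
\end{equation}
\end{lemma}
The proof is given in Appendix A. In particular, $|S|$ is conserved; this is the Casimir invariant of \cite{KK25}. The only stationary solution of the first equation in $\cH$ is $\al_z$, which defines $F_z$ by $\cR F_z=\al_z$. Thus the Coulomb tail of the soliton is invisible in these variables, and no neutrality condition will be needed.

The propagator of $\pa_t+\nu\pa_s$ is
\begin{equation}\label{U}
U(t,\tau)\al(s,n)=\al\big(s-\theta(t,n)+\theta(\tau,n),n\big),\qquad\theta(t,n)=t-n\cdot q(t).
\end{equation}
Each characteristic crosses the layer $|s|\le R$ in a time at most $t_0:=2R/(1-\bar v)$. This is the strong Huygens principle.

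Introduce the Lagrange function
\begin{equation}\label{L}
L(z)=-m\sqrt{1-v^2}+\tfrac12I\om^2+\tfrac12\langle\nu^{-1}\Gamma z,\Gamma z\rangle=L(v,0)+\tfrac12\om\cdot J(v)\om .
\end{equation}
There is no mixed term because $\rho_a\mu_a'$ is odd. The Hessian of $L$ is $M=M_0+T^*\nu^{-1}T$, where $M_0={\rm diag}(\pa p/\pa v,I)$. Hence $L$ is strictly convex. It is also rotation invariant and even in $v$. Next,
$$\om\cdot J(v)\om=I\om^2+\int(\mu_a')^2ds\int\frac{\om^2-(n\cdot\om)^2}{1-(n\cdot v)^2}\,dn .$$
Expand in powers of $(n\cdot v)^2$, and note that $\int(n\cdot\om)^2(n\cdot v)^{2k}dn$ is a positive multiple of $|v|^{2k}\om^2+2k|v|^{2k-2}(v\cdot\om)^2$. This gives
\begin{equation}\label{J}
J(v)=J_\perp-\de\,v\otimes v,\qquad\de>0,\qquad J_\parallel:=J_\perp-\de v^2>0,
\end{equation}
where $J_\perp$ and $\de$ are smooth functions of $v^2$. Put
\begin{equation}\label{g}
\si(z)=v\cdot\om,\qquad g(z)=\frac{\de}{J_\perp}\,\si\;v\times\om ,
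\end{equation}
so that $\om\times J(v)\om=J_\perp g$.

We have $\langle(\Gamma z)',T\zeta\rangle=0$, since each term of the integrand is a derivative in $s$ or is odd in $n$. Hence $T^*\nu\al'=T^*\nu\beta'$ for $\beta:=\al-\al_z$. Also $\dot\al=-\nu\beta'$, and (\ref{al}) becomes
\begin{equation}\label{be}
\dot\beta+\nu\beta'=-\nu^{-1}T\dot z,\qquad
M_0\dot z=T^*\nu\beta'+\big(0,\ J_\perp g+\om\times\Gamma_2^*\beta\big).
\end{equation}
Thus the solitons are given by $\beta=0$, $g(z)=0$. Moreover, for $z$ in a compact set,
\begin{equation}\label{zdot}
|\dot z|\le C(\|\beta\|_-+|\si|).
\end{equation}

\subsection{Balance Laws and Lyapunov Function}

The energy and the momentum which have not yet been radiated are
$$H=\sqrt{m^2+p^2}+\tfrac12I\om^2+\tfrac12\|\al\|_-^2,\qquad P=p+\Gamma_1^*\al+\tfrac12\int_{s\le R}n|\al|^2ds\,dn .$$
Substituting $\al=\al_z+\beta$, we find
\begin{equation}\label{PS}
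(P,S)=\na L(z)+T^*\beta+O(\|\beta\|_-^2).
\end{equation}

\begin{lemma}
$H$ and $P$ are locally absolutely continuous in $t$, and
\begin{equation}\label{bal}
\frac d{dt}(H,P)=-\frac12\int(1,n)\,\nu\,|\al(t,R,n)|^2dn .
\end{equation}
\end{lemma}
\pru By (\ref{U}), $\al(t)$ is the sum of $U(t,0)\al(0)$ and a $C^1$ function, so its trace at $s=R$ is locally square integrable in $(t,n)$. For a bounded function $\chi(n)$,
$$\frac d{dt}\frac12\langle\chi\al,\al\rangle_-=-\frac12\int\chi\nu|\al(t,R,n)|^2dn-\langle\chi\al',\Gamma z\rangle .$$
This is clear for smooth $\al(0)$, and follows in general by approximation, with $z(t)$ kept fixed. Since $\nu Tz=\Gamma z$, the mechanical energy has the derivative $z\cdot M_0\dot z=\langle\al',\Gamma z\rangle$. For $\xi\in\R^3$, the derivative of $\xi\cdot(p+\Gamma_1^*\al)$ is $\langle\nu\beta',(n\cdot\xi)\al_z\rangle=\langle(n\cdot\xi)\al',\Gamma z\rangle$. It remains to take $\chi=1$ and $\chi=n\cdot\xi$.\qed

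For $|u|<1$ we use the following function of energy--Casimir type, cf. \cite{BG,KK25}:
\begin{equation}\label{Lam}
\Lam_u=H-u\cdot P+L(u,0)-\frac{|S|^2}{2J_\perp(u)},\qquad
\dot\Lam_u=-\frac12\int\nu_u\nu\,|\beta(t,R,n)|^2dn .
\end{equation}

\begin{lemma}
Let $\ti\om=J(u)^{-1}S$ and $\ti\beta=\al-\al_{(u,\ti\om)}$. Then, with $\de,J_\perp,J_\parallel$ taken at $u$,
\begin{equation}\label{sq}
\Lam_u=\Big[\sqrt{m^2+p^2}-u\cdot p-m\sqrt{1-u^2}\Big]+\frac I2|\om-\ti\om|^2+\frac12\langle\nu_u\ti\beta,\ti\beta\rangle_-+\frac{\de\,(u\cdot S)^2}{2J_\perp J_\parallel}.
\end{equation}
Uniformly for $u$ and $z$ in compact sets, we have the two-sided bound
\begin{equation}\label{eq}
\Lam_u\asymp|v-u|^2+\|\beta\|_-^2+\si^2 .
\end{equation}
\end{lemma}
\pru Expanding the squares and using $\Gamma_2^*\al=S-I\om$, we see that the first three terms in (\ref{sq}) add up to
$$H-u\cdot P-\ti\om\cdot S+L(u,\ti\om)=H-u\cdot P+L(u,0)-\tfrac12S\cdot J(u)^{-1}S.$$
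Since $J(u)^{-1}=J_\perp^{-1}+\de(J_\perp J_\parallel)^{-1}u\otimes u$, we obtain (\ref{sq}). The square bracket is comparable to $|v-u|^2$ by convexity, and $u\cdot S=J_\parallel u\cdot\ti\om$. Both $\|\beta-\ti\beta\|_-$ and $|\si-u\cdot\ti\om|$ are bounded by $C(|v-u|+|\om-\ti\om|)$. Finally, $S=J(v)\om+\Gamma_2^*\beta$ gives $|\om-\ti\om|\le C(|v-u|+\|\beta\|_-)$. These facts imply (\ref{eq}).\qed

\section{Radiationless Motions}

\begin{definition}
Let $z=(\dot q,\om)$ be a continuous function on $\R$ with values in a compact subset of $\cZ$. It is radiationless if, for every $n$, the amplitude
$$\cA(s,n)=\int_\R\big(\Gamma z(\tau)\big)\big(s+\theta(\tau,n),n\big)\,d\tau$$
does not depend on $s$.
\end{definition}

\begin{pro}\label{rig}
Let (\ref{ro}) and (\ref{W}) hold. Then every radiationless $z$ is constant.
\end{pro}

We will use two classical theorems.

{\it Wiener's theorem} \cite[Chapter 9]{Ru}. If $f\in L^1(\R)$, $\hat f$ has no zeros, $\phi\in L^\infty(\R)$ and $f*\phi=0$, then $\phi=0$.

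{\it Holmgren's theorem for convex sets} \cite[Theorem 8.6.8]{H}. Let $X_1\subset X_2\subset\R^4$ be open and convex, and let every hyperplane $t-n\cdot x={\rm const}$, $|n|=1$, which meets $X_2$ also meet $X_1$. Then a distributional solution of the wave equation in $X_2$ which vanishes in $X_1$ vanishes in $X_2$.

Let $|u|<1$. By a {\it tube} we mean a set $\{|x-ut|\le d\}$. For a distribution $f$ supported in a tube, let $\Box^{-1}f$ be its convolution with the retarded fundamental solution of $\Box=\pa_t^2-\Delta$. Let $\cN_nf$ be its push-forward under the map $(t,x)\mapsto s=n\cdot x-t$, which is proper on the tube.

\begin{lemma}\label{ext}
Let $f$ be supported in a tube, let its convolutions with test functions be bounded, and let $\cN_nf=0$ for all $n$. Then $(\pa_t+u\cdot\na)\Box^{-1}f=0$ outside a wider tube.
\end{lemma}
\pru After mollification, $f$ is smooth, bounded with all derivatives, and has zero integral over every characteristic hyperplane. Lorentz transformations preserve these properties and commute with $\Box^{-1}$. So we may assume that $u=0$ and $f=0$ for $|x|>d$. Convolving in $t$ with an approximate identity whose Fourier transform is in $C_0^\infty$, we may also assume that $f$ is entire in $t$ and bounded in horizontal strips.

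We now use the expansion of Friedlander \cite{F}. The function
$$\psi(\tau,r,n):=r\,(\Box^{-1}f)(\tau+r,rn)=\int\frac{r\,f(\tau+r-|rn-y|,y)}{4\pi|rn-y|}\,dy$$
is holomorphic in $1/r$ in the disk $|1/r|<1/d$. Hence $\psi=\sum_{k\ge0}\psi_k(\tau,n)r^{-k}$ for $r>d$, where each $\psi_k$ is smooth and bounded. We have $4\pi\psi_0=\int f(\tau+n\cdot y,y)dy=0$. The wave equation gives
$$2(k+1)\pa_\tau\psi_{k+1}=-\big(\Delta_n+k(k+1)\big)\psi_k,$$
where $\Delta_n$ is the Laplacian on the sphere. If $\pa_\tau\psi_k=0$, then $\psi_{k+1}$ is affine in $\tau$ and bounded, so $\pa_\tau\psi_{k+1}=0$. Thus $\pa_\tau\psi=0$ for $r>d$.\qed

\noindent{\bf Proof of Proposition \ref{rig}}

\step{i} We show that the motion stays in a tube. Let $q(0)=0$, and write $\cA(s,n)=\cA(n)$. Integrate this identity in $s$ from $-\theta(t,n)$ to $0$. Unless $\tau$ is within distance $t_0$ of $0$ or $t$, the $s$-integral of $\mu_a'$ vanishes, and that of $\rho_a$ equals $\rho_0\,{\rm sgn}\,t$ for $\tau$ between $0$ and $t$ and zero otherwise. Hence $\rho_0\,q(t)_\perp=\cA(n)\theta(t,n)+O(1)$ uniformly in $t$ and $n$. For $u_t=q(t)/t$ this reads
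$$\frac{\rho_0\,(u_t)_\perp}{1-n\cdot u_t}=\cA(n)+O(1/|t|).$$
Choosing $n\perp u_{t_1}-u_{t_2}$, we get $|u_{t_1}-u_{t_2}|\le C(1/|t_1|+1/|t_2|)$. Therefore $q(t)=ut+O(1)$ on $\R$, with $|u|<1$.

\step{ii} Define the sources smeared in time,
$$\ti\rho=\int\rho_a(t-\tau)\de_{q(\tau)}d\tau,\qquad
\ti j=\int\rho_a(t-\tau)v(\tau)\de_{q(\tau)}d\tau+\curl\int\mu_a(t-\tau)\om(\tau)\de_{q(\tau)}d\tau,$$
where $\de_q$ is the Dirac measure at $x=q$. They are supported in a tube, and $\pa_t\ti\rho+\dv\ti j=0$. Put
$$f=\na\ti\rho+\pa_t\ti j,\qquad\ti E=-\Box^{-1}f .$$
Then $\dv\ti E=\ti\rho$. For $\chi\in C_0^\infty(\R)$ we have $\Box^{-1}[\chi(t)\de_q]=\chi(t-|x-q|)/(4\pi|x-q|)$. Each term of $f$ contains at most one spatial derivative, so $\ti E\in L^1_{loc}(\R^4)$.

Further, $\cN_n\pa_t=-\pa_s\cN_n$ and $\cN_n\pa_k=n_k\pa_s\cN_n$. Since $\rho_a,\mu_a$ are even, $(\cN_n\ti j)_\perp=\cA$. The continuity equation gives $(\cN_n\ti\rho)'=n\cdot(\cN_n\ti j)'$. Hence $\cN_nf=-\cA'=0$. By Lemma \ref{ext}, for any fixed $b\in\R$ the function
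$$V(t,x)=\ti E(t+b,x+ub)-\ti E(t,x)$$
vanishes outside a tube $\{|x-ut|\le d\}$.

\step{iii} We show that $V=0$. Given $r>0$, choose $\Theta$ so large that
$$r+l+1<\Theta,\qquad\text{where}\quad l:=r+d+|u|\Theta+1.$$
For $|t|<\Theta$ we have $\Box V=0$ when $x$ is outside a set $\Sigma$ which consists of two compact $C^1$ arcs. Let $|t_1|+|x_1|\le r$ and $x_1\notin\Sigma$. The directions from $x_1$ to $\Sigma$ form a null set on the sphere, so some ray from $x_1$ misses $\Sigma$. Let $x_2$ be its point at distance $l$ from $x_1$.

For small $\eta>0$, $V$ vanishes in $X_1=\{|t|<\Theta,\ |x-x_2|<\eta\}$. It solves the wave equation in the convex hull $X_2$ of $X_1$ and the $\eta$-ball around $(t_1,x_1)$. On this ball each function $t-n\cdot(x-x_2)$ takes values in $(-\Theta,\Theta)$, so its ranges on $X_1$ and $X_2$ coincide. By Holmgren's theorem, $V=0$ near $(t_1,x_1)$. Since $\Sigma$ has measure zero, $r$ is arbitrary and $V\in L^1_{loc}$, we get $V=0$.

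\step{iv} Taking the divergence, we obtain $\ti\rho(t+b,x+ub)=\ti\rho(t,x)$. The first moment in $x$ gives $(\rho_a*q)(t+b)=(\rho_a*q)(t)+\rho_0ub$. Hence $\rho_a*(v-u)=0$, and $v\equiv u$ by Wiener's theorem.

Now the condition on $\cA$ says that the bounded function $\int\mu_a(s+\nu_u\tau)\,n\times\om(\tau)\,d\tau$ has a constant derivative in $s$. So it is constant. Since $\mu_0\ne0$, we can make it zero by subtracting a constant from $n\times\om$. By Wiener's theorem, $n\times\om$ is constant for each $n$.\qed

\section{Soliton Asymptotics}

\noindent{\bf Proof of Theorem \ref{A}}

\step{i} {\it Relaxation.} The norm $\|\al(t)\|$ is bounded by Proposition \ref{ex}. By (\ref{al}), the pairings of $\al$ with smooth functions supported in $|s|\le R$ have bounded time derivatives. Hence $\dot z$ and $\ddot z$ are bounded by (\ref{be}).

By (\ref{bal}), $\al(t,R,n)$ is square integrable in $t>0$ and $n$. The same is true of the trace of $U(t,0)\al(0)$. Hence so is their difference, which for $t\ge t_0$ equals
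\begin{equation}\label{ret}
\int_{t-t_0}^t\big(\Gamma z(\tau)\big)'\big(R-\theta(t,n)+\theta(\tau,n),n\big)\,d\tau .
\end{equation}
Let $t_k\to\infty$. Along a subsequence, $z(t_k+\cdot)$ converges in $C^1_{loc}(\R)$. For the limit motion, (\ref{ret}) vanishes for all $t$ and $n$. The integrand is zero outside $[t-t_0,t]$, so this means $\cA'(R-\theta(t,n),n)=0$. The limit is therefore radiationless, and constant by Proposition \ref{rig}. We conclude that $\dot z(t)\to0$.

\step{ii} {\it The fields.} By the first equation of (\ref{be}), for $t\ge t_0$,
$$\|\beta(t)\|_-\le\|\beta(0)\|_{L^2(s\le R-(1-\bar v)t)}+C\sup_{[t-t_0,t]}|\dot z|\to0 .$$
The function $\al(t,s+\theta(t,n),n)$ is independent of $t$ once $s+\theta(t,n)>R$. Denote its final value by $\al_+(s,n)$. By Fatou's lemma $\al_+\in\cH$, so $\al_+=\cR\Psi_+$ with $\Psi_+\in\cF$. The functions
$$\beta(t)=\cR[F(q(t)+\cdot,t)-F_{z(t)}],\qquad\al_+(s-\theta(t,n),n)=\cR[(W_0(t)\Psi_+)(q(t)+\cdot)]$$
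coincide for $s>R$, and both tend to zero in $\|\cdot\|_-$. This proves (\ref{Fas}) with $v(t)$ in place of $v_+$.

\step{iii} {\it The parameters.} By (\ref{bal}), $P(t)$ has a limit $P_+$. The limit set of $z(t)$ is compact and connected. By (\ref{be}) and (\ref{PS}), its points satisfy
$$g(z)=0,\qquad\na_vL(z)=P_+,\qquad|J(v)\om|=|S| .$$
By (\ref{L}) and (\ref{J}),
\begin{equation}\label{chi}
\na_vL=\chi(z)v-\de\si\om
\end{equation}
with a scalar $\chi$. Moreover, $v\cdot\na_vL\ge cv^2$, since $L$ is strictly convex and even in $v$. So $\na_vL$ is a positive multiple of $v$ when $g(z)=0$.

If $P_+=0$, then $v=0$ and $|\om|=|S|/J_\perp(0)$ on the limit set. If $S=0$, the limit set is one point with $\om=0$, because $\na L$ is injective. In the remaining case, $\na_\om L=J(v)\om$ lies on the sphere of radius $|S|$, either on the equator orthogonal to $P_+$ or at one of the two poles. By connectedness only one of these three possibilities occurs. The map $\na L$ is injective and commutes with rotations. Hence the limit set is either one point with $\om\parallel v$, or a subset of one orbit of the rotations around $P_+$. On that orbit $v$ and $|\om|$ are constant and $\si=0$.\qed

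\noindent{\bf Proof of Theorem \ref{C} i)} Put $u=v^0$. At the state $(F_{z^0},0,z^0)$ the first three terms in (\ref{sq}) vanish, and $u\times S\ne0$. Hence
\begin{equation}\label{sel}
\Lam_u<\frac{\de\,u^2|S|^2}{2J_\perp J_\parallel}
\end{equation}
at this state and in a neighborhood of it. Along a solution the left side does not increase, and the right side is constant.

Suppose that the assertion fails. By Step iii) above, $S(t)$ has a limit point $S_+$ collinear with $P_+$. Choose $\hat u$ collinear with both, with $|\hat u|=|u|$ and $\hat u\cdot P_+\ge0$. Then $\hat u\cdot P_+\ge u\cdot P_+$, so $\lim\Lam_u\ge\lim\Lam_{\hat u}$ by (\ref{Lam}). By (\ref{sq}), the last limit is at least the right side of (\ref{sel}). This is a contradiction.\qed

\section{Decomposition of the Dynamics}

In the first approximation the spin precesses according to $\dot z=X(z):=(0,g(z))$. We subtract this motion and the field which accompanies it. For $\xi\in\R^3$ put $\Xi\xi=-\nu^{-2}\mu_a\,n\times\xi$. Then
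\begin{equation}\label{Xi}
\nu(\Xi\xi)'=-\nu^{-1}\Gamma_2\xi,\qquad\Gamma_2^*\Xi=0 .
\end{equation}
Define
$$\beta^\circ(z)=\Xi g(z),\qquad\ga=\beta-\beta^\circ(z),\qquad w=\dot z-X(z).$$

\begin{lemma}
The system (\ref{be}) is equivalent to
\begin{equation}\label{gw}
\dot\ga+\nu\ga'=-Gw+\si^2f_1,\qquad w=Q\ga+\si^2f_2,\qquad\dot z=X(z)+w,
\end{equation}
with the following coefficients, which are smooth in $z$:
\begin{align*}
G&=\nu^{-1}T+D\beta^\circ,& Q\ga&=M_0^{-1}\big[T^*\nu\ga'+(0,\om\times\Gamma_2^*\ga)\big],\\
f_1&=-(\de/J_\perp)^2\,\Xi[v\times(v\times\om)],& f_2&=(\de^2/J_\perp)M_0^{-1}(v\times\om,0).
\end{align*}
\end{lemma}
\pru By (\ref{Xi}), $\nu(\beta^\circ)'=-\nu^{-1}TX$. Since $v\cdot g=0$, we have $D\si\,X=0$ and $D\beta^\circ X=-\si^2f_1$. This gives the first equation. The second equation of (\ref{be}) becomes $M_0w=M_0Q\ga+(0,J_\perp g)-MX$. Since $g$ is orthogonal to $v$ and $\om$, (\ref{L}) and (\ref{J}) give $MX=(-\de\si g,J_\perp g)$.\qed

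The functions $Gw$ and $f_1$ are smooth and supported in $|s|\le R$, and $Q\ga$ consists of pairings of $\ga$ with such functions.

\section{Solving the Linearized Equation}

In this section $z$ is fixed and $\si(z)=0$. The cases $v=0$ and $\om=0$ are included. The linearization of (\ref{gw}) at this soliton is
\begin{equation}\label{lin}
\dot\ga+\nu\ga'=-Gw,\qquad w=Q\ga,\qquad\dot\zeta=N\zeta+w,
\end{equation}
where
\begin{equation}\label{N}
N\zeta=\Big(0,\frac\de{J_\perp}(D\si\,\zeta)\,v\times\om\Big),\qquad D\si\,N=0,\qquad N^2=0,\qquad D\beta^\circ\zeta=\Xi(N\zeta)_2 .
\end{equation}
In the variables $\zeta$ and $\beta=\ga+D\beta^\circ\zeta$, it is the linearization of (\ref{be}). Let $\Lam^{(2)}$ be the quadratic part of $\Lam_v$ at the soliton. By (\ref{eq}), the constant and linear parts vanish, and
\begin{equation}\label{pos}
\Lam^{(2)}(\zeta,\beta)\asymp|\zeta_1|^2+\|\beta\|_-^2+|D\si\,\zeta|^2 .
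\end{equation}
Consider functions $\beta$ which are smooth for $s\le R$ and vanish for $s\le-R$. For them, (\ref{Lam}) is a pointwise identity for the derivative of $\Lam_v$ along the vector field (\ref{be}). Its second order terms at the soliton show that such solutions of (\ref{lin}) satisfy
\begin{equation}\label{diss}
\frac d{dt}\Lam^{(2)}(\zeta,\beta)=-\frac12\int\nu^2|\beta(t,R,n)|^2dn .
\end{equation}
The same holds for complex solutions, with the Hermitian extension of $\Lam^{(2)}$.

Eliminating $\ga$ from (\ref{lin}) leads to a Volterra equation for $w$ with the $6\times6$ kernel
$$K_z(t)=QU_z(t)G,\qquad U_z(t)\ga(s,n)=\ga(s-\nu t,n).$$
It is smooth for $t\ge0$ and vanishes for $t\ge t_0$. So $\ti K_z(\lam)=\int_0^\infty e^{-\lam t}K_z(t)dt$ is entire. The next lemma says that the two kinds of dipole radiation cannot cancel.

\begin{lemma}\label{alg}
Let ${\bf e}$ be a unit vector with $v\parallel{\bf e}$ and $\om\perp{\bf e}$. Let $\xi,\eta\in\mathbb C^3$, $c\in\mathbb C$, and
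$$\xi_\perp+(n\cdot\xi)v=n\times\eta+c\,(n\cdot\xi)\,n\times\om\quad\text{for all unit }n\perp{\bf e}.$$
Then $\xi=\eta=0$.
\end{lemma}
\pru The even part in $n$ reads $\xi_\perp=c(n\cdot\xi)n\times\om$, and the right side is parallel to ${\bf e}$. Hence $\xi\cdot({\bf e}\times n)=0$ for all these $n$. Equivalently, $n\cdot\xi=0$ for all these $n$, and then $\xi=\xi_\perp=0$. Now $n\times\eta=0$ for all $n\perp{\bf e}$, so $\eta=0$.\qed

\begin{pro}\label{inv}
The matrix $1+\ti K_z(\lam)$ is invertible for all $\rRe\lam\ge0$, including $\lam=0$.
\end{pro}
\pru Let $(1+\ti K_z(\lam))w=0$. For $s\le R$ put $\ga=-\int_0^\infty e^{-\lam t}U_z(t)Gw\,dt$. This function is smooth, vanishes for $s\le-R$, and satisfies $\lam\ga+\nu\ga'=-Gw$ and $Q\ga=w$.

\step{i} Let $\lam\ne0$. Put $\zeta=(\lam-N)^{-1}w$ and $\beta=\ga+D\beta^\circ\zeta$. Then $e^{\lam t}(\zeta,\beta)$ solves the linearized system, so
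\begin{equation}\label{eig}
\lam\beta+\nu\beta'=-\lam\nu^{-1}T\zeta,\qquad 4\rRe\lam\;\Lam^{(2)}(\zeta,\beta)=-\int\nu^2|\beta(R,n)|^2dn .
\end{equation}
If $\rRe\lam>0$, then $\beta=0$ and $\zeta_1=0$ by (\ref{pos}). Hence $\Gamma_2\zeta_2=T\zeta=0$ and $\zeta=0$.

If $\rRe\lam=0$, then $\beta(R,n)=0$ for all $n$. For $n\perp{\bf e}$ we have $\nu=1$, and the first equation of (\ref{eig}) gives $\int e^{\lam s}T\zeta\,ds=0$. Explicitly,
$$\big(\zeta_{1\perp}+(n\cdot\zeta_1)v\big)\int e^{\lam s}\rho_a\,ds=\lam\,n\times\big(\zeta_2+(n\cdot\zeta_1)\om\big)\int e^{\lam s}\mu_a\,ds .$$
Both integrals are nonzero by (\ref{W}), so $\zeta=0$ by Lemma \ref{alg}. In both cases $w=0$.

\step{ii} Let $\lam=0$. Then the constant $\ga$ and $\zeta(t)=tw+t^2Nw/2$ solve (\ref{lin}). By (\ref{pos}) and (\ref{diss}), $\zeta_1=tw_1$ and $D\si\,\zeta=t\,D\si\,w$ are bounded for $t\ge0$. Hence $w_1=0$ and $D\si\,w=0$, so that $Gw=\nu^{-1}Tw=\nu^{-1}\Gamma_2w_2$. By (\ref{Xi}), $\ga=\Xi w_2$ and $\Gamma_2^*\ga=0$. Now $w=Q\ga$ reads $Mw=0$, and so $w=0$.\qed

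\begin{lemma}\label{res}
Let $\cK\subset\{z\in\cZ:\si(z)=0\}$ be compact. There are $a,C>0$ such that, for $z\in\cK$, the equation $\phi+K_z*\phi=f$ on $t\ge0$ is solved by $\phi=f+r_z*f$, where $|r_z(t)|\le Ce^{-3at}$.
\end{lemma}
\pru We have $|\ti K_z(\lam)|\le C/(1+|\lam|)$ for $\rRe\lam\ge-1$. By Proposition \ref{inv} and compactness, $(1+\ti K_z)^{-1}$ is holomorphic and uniformly bounded for $\rRe\lam\ge-3a$, with some $a>0$. The Laplace transform of $r_z$ is $-\ti K_z+\ti K_z^2(1+\ti K_z)^{-1}$. The second term is $O(|\lam|^{-2})$, and we invert it along the line $\rRe\lam=-3a$.\qed

\section{Freezing and Differential Inequality}

Let $\cK$ be as in Lemma \ref{res}, let $u$ be the velocity of some point of $\cK$, and write $\Lam=\Lam_u$. For a solution of (\ref{gw}), split $\ga$ into the incoming and the retarded part:
\begin{equation}\label{duh}
\ga=\ga^{in}+\ga^r,\qquad\ga^{in}(t)=U(t,0)\ga(0),\qquad\ga^r(t)=\int_0^tU(t,\tau)\big[\si^2f_1-Gw\big](\tau)\,d\tau .
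\end{equation}
Put $\cI(t)=\|\ga^{in}(t)\|_-^2$ and $h(t)=\|\ga^{in}(t)\|_{L^2(|s|\le R)}$. By (\ref{U}),
\begin{equation}\label{Ih}
\dot\cI=-\int\nu|\ga^{in}(t,R,n)|^2dn,\qquad h^2\le\cI,\qquad\int_t^\infty h^2d\tau\le t_0\,\cI(t).
\end{equation}
In this section we assume that
\begin{equation}\label{small}
\sup_{t\ge0}\big[{\rm dist}(z(t),\cK)+|\dot z(t)|+\Lam(t)\big]\le\ve,\qquad\cI(0)+\int_0^\infty\cI\,dt\le\ve,
\end{equation}
with a sufficiently small $\ve$. The bound on $\ve$ and all constants, including $t_0$, depend only on $\cK$ and $\rho,m,I$. Let $K(t,\tau)=Q_{z(t)}U(t,\tau)G_{z(\tau)}$.

\begin{lemma}\label{fr}
If $\phi$ is continuous and $\phi(t)+\int_0^tK(t,\tau)\phi(\tau)d\tau=f(t)$, then
$$|\phi(t)|\le|f(t)|+C\int_0^te^{-a(t-\tau)}|f(\tau)|d\tau .$$
\end{lemma}
\pru As in \cite{IKV}, we freeze the coefficients at the final time $t_1$. Let $z_1\in\cK$ be nearest to $z(t_1)$. For $0\le\tau\le t\le t_1$, (\ref{small}) gives
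$$|K(t,\tau)-K_{z_1}(t-\tau)|\le C\ve(1+t_1-\tau),$$
and both kernels vanish for $t-\tau\ge t_0$. Move the difference to the right side, apply Lemma \ref{res}, and put $t=t_1$. Since $t_1$ is arbitrary, we obtain
$$|\phi|\le|f|+C\,e^{-2at}*|f|+C\ve\,\psi,\qquad\psi:=e^{-2at}*|\phi| .$$
For $C\ve\le a$ it follows that $\dot\psi\le-a\psi+|f|+Ce^{-2at}*|f|$. Hence $\psi\le Ce^{-at}*|f|$.\qed

Define the majorant $\cW$ by
\begin{equation}\label{maj}
\dot\cW=-a\cW+\Lam^2+h^2,\qquad\cW(0)=0 .
\end{equation}
By (\ref{gw}) and (\ref{duh}),
\begin{equation}\label{vol}
w(t)+\int_0^tK(t,\tau)w(\tau)d\tau=Q\ga^{in}+\si^2f_2+\int_0^tQ_{z(t)}U(t,\tau)[\si^2f_1](\tau)\,d\tau .
\end{equation}
Only $\tau\ge t-t_0$ contributes to these integrals, and also to $\ga^r(t)$ in the region $s\le R$. Moreover, $\si^2\le C\Lam$ by (\ref{eq}). Hence Lemma \ref{fr} and the Cauchy--Schwarz inequality give
\begin{equation}\label{west}
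|w|\le C(h+\Lam+\sqrt\cW),\qquad\sup_{s\le R,\,n}|\ga^r|\le C\sqrt\cW .
\end{equation}
Note also that $\ga^r=0$ for $s\le-R$.

\begin{pro}\label{ell}
There is a locally absolutely continuous function $\ell(t)$ such that
$$0\le\Lam-\ell\le C(\cW+\cI),\qquad\dot\ell\ge-C\ell^2,\qquad t\ge0.$$
\end{pro}
\pru At $s=R$ we have $\beta=\ga$. So (\ref{Lam}), (\ref{Ih}) and (\ref{west}) imply $\dot\Lam\ge-C_1\cW+C_1\dot\cI$. Put $A=2C_1/a$, $C_2=C_1+At_0+1$, and
$$\ell=\Lam-A\cW-C_1\cI-\int_t^\infty\big(Ah^2+3AC_2^2\cI^2\big)d\tau .$$
Since $\cI$ does not increase, $\int_t^\infty\cI^2d\tau\le\ve\cI(t)$. Thus $0\le\Lam-\ell\le A\cW+C_2\cI$ for small $\ve$, and $\Lam^2\le3(\ell^2+A^2\cW^2+C_2^2\cI^2)$. By (\ref{maj}),
$$\dot\ell\ge C_1\cW+3AC_2^2\cI^2-A\Lam^2\ge(C_1-3A^3\cW)\cW-3A\ell^2 .$$
The first term on the right is nonnegative, because $\cW\le(\ve^2+\ve)/a$.\qed

\section{Precession of the Spin}

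\subsection{Proof of Theorem \ref{B}}

Put $u=v_+$, $\Lam=\Lam_u$ and $\cK=\{(u,\om):u\cdot\om=0,\ |\om|=\om_\infty\}$. By Section 5 and (\ref{eq}), the quantities ${\rm dist}(z,\cK)$, $\dot z$, $\Lam$ and $\|\ga\|_-$ tend to zero. For $s\le-R$ we have $\ga(t)=\al(t)=U(t,0)\al(0)$. Since $Y_0$ is localized, (\ref{loc}) gives
\begin{equation}\label{Idec}
\cI(t)\le C(1+t)^{-2\kappa},
\end{equation}
with a constant which stays bounded when the origin of time is moved forward. We move it so far that (\ref{small}) holds.

\step{i} {\it The fast case.} Suppose that $\ell\le0$ for all $t$. Then $\Lam\le C(\cW+\cI)$, and (\ref{maj}) gives $\dot\cW\le-a\cW/2+C\cI$ for large $t$. Hence
\begin{equation}\label{fast}
\Lam=O(t^{-2\kappa}).
\end{equation}
By (\ref{eq}) and (\ref{zdot}), $|v-u|+|\dot\om|=O(t^{-\kappa})$. This proves (a).

\step{ii} {\it The slow case.} From now on suppose that $\ell>0$ at some time. By Proposition \ref{ell}, for large $t$,
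\begin{equation}\label{slow}
\Lam\ge\ell\ge c/t .
\end{equation}
So $\cI=o(\ell^2)$ by (\ref{Idec}). Since $\cW\to0$, (\ref{maj}) gives $\dot\cW\le-a\cW/2+C\ell^2$ for large $t$, and
$$\frac d{dt}\frac\cW{\ell^2}\le-\Big(\frac a2-C\ell\Big)\frac\cW{\ell^2}+C .$$
Hence $\cW=O(\ell^2)$. Further, $|\dot P|\le C|\dot\Lam|$ by (\ref{bal}) and (\ref{Lam}). Together with (\ref{west}), this yields
\begin{equation}\label{slave}
|w|+\|\ga\|_-+|P-P_+|=O(\Lam),\qquad h=o(\Lam).
\end{equation}

We claim that $u\ne0$ and $\om_\infty\ne0$. If $u=0$, then $v=O(\sqrt\Lam)$. If $\om_\infty=0$, then $S=0$ and $\om=O(\sqrt\Lam)$. In both cases $g=O(\Lam)$, and so $\|\beta\|_-=O(\Lam)$. By (\ref{PS}), we get $\na_vL(z)=O(\Lam)$ in the first case and $\na L(z)-\na L(u,0)=O(\Lam)$ in the second. By convexity, $|v-u|+|\si|=O(\Lam)$ in both cases. Then (\ref{eq}) gives $\Lam=O(\Lam^2)$, which is impossible since $0<\Lam\to0$.

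\step{iii} {\it Energy of the precession.} Now $\cK$ is a circle. Let $z_*(t)=(u,\om_*(t))$ be its point nearest to $z(t)$, and put $\zeta=z-z_*$. Since $|S|=J_\perp(u)\om_\infty$, (\ref{eq}) and (\ref{PS}) give $\zeta=O(\sqrt\Lam)$. Below, the coefficients are taken at $z_*$. By (\ref{slave}) and (\ref{PS}),
$$\|\beta-D\beta^\circ\zeta\|_-=O(\Lam),\qquad(P,S)=(P_+,J_\perp\om_*)+\hat M\zeta+O(\Lam),\qquad\hat M:=M+T^*D\beta^\circ .$$
Using (\ref{slave}), the conservation of $|S|$ and the choice of $z_*$, we obtain six linear equations:
\begin{equation}\label{six}
(\hat M\zeta)_1=O(\Lam),\quad\om_*\cdot(\hat M\zeta)_2=O(\Lam),\quad(u\times\om_*)\cdot\zeta_2=0,\quad D\si\,\zeta=\si+O(\Lam).
\end{equation}

The homogeneous system has only the zero solution. Indeed, $D\si\,\zeta=0$ implies $\hat M\zeta=M\zeta$. By (\ref{chi}), the first equation then reads $\chi\zeta_1+(D\chi\,\zeta)u=0$ with $\chi>0$, so $\zeta_1\parallel u$. The last equation gives $u\cdot\zeta_2=0$, and the third gives $\zeta_2\parallel\om_*$. Now the first two equations imply $\zeta\cdot M\zeta=0$, so $\zeta=0$.

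Therefore $\zeta=\si\zeta^*(z_*)+O(\Lam)$, where $\zeta^*$ solves (\ref{six}) with the right sides $0,0,0,1$. By Taylor's formula,
\begin{equation}\label{c1}
\Lam=c_1\si^2+O(\Lam^{3/2}),\qquad c_1:=\Lam^{(2)}(\zeta^*,D\beta^\circ\zeta^*).
\end{equation}
Here $c_1>0$ by (\ref{pos}), and $c_1$ is constant on $\cK$ by rotation invariance. In particular, $\si$ has a fixed sign for large $t$, and $\dot\si=D\si(z)\,w=O(\si^2)$.

\step{iv} {\it Radiated power.} For $z\in\cK$ define, using Proposition \ref{inv} at $\lam=0$,
$$w^*(z)=(1+\ti K_z(0))^{-1}\Big(f_2+\int_0^\infty QU_z(\tau)f_1\,d\tau\Big).$$
As $t\to\infty$, we have $\si(\tau)/\si(t)\to1$ and $z(\tau)-z_*(t)\to0$, uniformly for $|t-\tau|\le t_0$. Also $h=o(\si^2)$. Hence, by (\ref{vol}), the function $\phi=w-\si^2w^*(z_*)$, extended continuously to small $t$, satisfies the equation of Lemma \ref{fr} with $f=o(\si^2)$. Since $\dot\si/\si\to0$, that lemma gives $\phi=o(\si^2)$. By (\ref{duh}), uniformly in $n$,
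$$\ga^r(t,R,n)=\si^2\big(\ga^*(n)+o(1)\big),\qquad\ga^*(n):=\nu_u^{-1}\int(f_1-Gw^*)\,ds .$$

Put $\Omega=\de|u|/J_\perp>0$, so that $f_1=\Omega^2\,\Xi\om_*$. For $n\perp u$, (\ref{GT}) and (\ref{N}) give
$$\ga^*(n)=-\rho_0\big(w^*_{1\perp}+(n\cdot w_1^*)u\big)+\mu_0\,n\times\big((Nw^*)_2-\Omega^2\om_*\big).$$
The vector $(Nw^*)_2-\Omega^2\om_*$ is not zero, because $(Nw^*)_2\perp\om_*$. By Lemma \ref{alg} with $c=0$, the function $\ga^*$ does not vanish identically. Thus the Fermi Golden Rule holds:
$$c_2:=\frac12\int\nu_u^2|\ga^*(n)|^2dn>0 .$$
This number is also constant on $\cK$.

\step{v} {\it Integration.} By (\ref{Lam}) and (\ref{Ih}),
$$\dot\Lam=-(c_2+o(1))\si^4+O\big(\si^2|\dot\cI|^{1/2}+|\dot\cI|\big).$$
Using (\ref{c1}) and (\ref{slow}), we obtain
$$\frac d{dt}\frac1\Lam=\frac{c_2}{c_1^2}+o(1)+O\big(t|\dot\cI|^{1/2}+t^2|\dot\cI|\big).$$
Since $\kappa>1$, (\ref{Idec}) gives $\int_0^\infty t^2|\dot\cI|dt=2\int_0^\infty t\,\cI\,dt<\infty$. So the integral of the last term up to time $t$ is $O(\sqrt t)$. Hence $t\Lam\to c_1^2/c_2$ and $t\si^2\to c_1/c_2$. Finally,
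$$\dot\om=g+w_2=\Omega\,\si\,\frac u{|u|}\times\om+O(\si^2),$$
so $\dot\varphi=\Omega\si+O(\si^2)$. This proves (\ref{law}) with $c=\sqrt{c_1/c_2}$ and $c'=2\Omega c$.\qed

\subsection{Proof of Theorem \ref{C} ii)}

Let $\cK$ be a compact neighborhood, in $\{\si=0\}$, of the circle obtained by rotating $z^0$ around $v^0$. Let $(\Phi,z)$ belong to a small open neighborhood ${\cal U}$ of $(0,z^0)$ in $\cF_\kappa\times\cZ$. By part i), $v_+\cdot\om(t)\to0$.

The function $\Lam_{v^0}$ is small at $t=0$ and does not increase, and $|S|$ is conserved. By (\ref{eq}), (\ref{PS}) and (\ref{zdot}), $z(t)$ stays close to the circle, and $\|\beta(t)\|_-$ and $\dot z(t)$ stay small for all $t\ge0$. Hence $\Lam=\Lam_{v_+}$ is small as well. Further,
$$\ga(0)=\cR\Phi+\al_{z^0}-\al_z-\beta^\circ(z),$$
so (\ref{Idec}) holds with a small constant, by (\ref{loc}). Thus (\ref{small}) holds from $t=0$ if ${\cal U}$ is small enough. By Proposition \ref{ell} and (\ref{eq}),
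$$\ell(0)\ge c_0\,\si(z)^2-C_0\|\ga(0)\|^2,$$
with $c_0,C_0>0$ independent of $(\Phi,z)\in{\cal U}$. Let ${\cal O}$ be the open subset of ${\cal U}$ on which the right side is positive. For these data (\ref{slow}) holds, which excludes (\ref{fast}). So the proof of Theorem \ref{B} gives (b).

It remains to find points of ${\cal O}$ near $(0,z^0)$. Put $\zeta=(0,v^0)$, $z=z^0+\eta\zeta$ and $\Phi=\eta\Phi_1$. Then $\si(z)=\eta|v^0|^2$, and
$$\eta^{-1}\ga(0)\to\cR\Phi_1-G_{z^0}\zeta\quad\text{in }\cH,\qquad\eta\to0 .$$
Since $\cR\cF_\kappa$ is dense in $\cH$, we can fix $\Phi_1\in\cF_\kappa$ with $C_0\|\cR\Phi_1-G_{z^0}\zeta\|^2<c_0|v^0|^4$. Then $(\Phi,z)\in{\cal O}$ for all small $\eta\ne0$.\qed

\appendix
\section{Force and Torque in Plane Waves}

We prove Lemma \ref{tr}. All fields are regarded as functions of $y=x-q(t)$. The constraints are equivalent to $n\cdot E^\#=\rho_a$ and $n\cdot B^\#=0$. Since $j=\rho v+\na\mu\times\om$, we have $j^\#_\perp=(\Gamma z)'$ and $n\cdot j^\#=(n\cdot v)\rho_a'$. The Maxwell equations become
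$$\big(\pa_t-(n\cdot v)\pa_s\big)E^\#_\perp=(n\times B^\#)'-(\Gamma z)',\qquad\big(\pa_t-(n\cdot v)\pa_s\big)(n\times B^\#)=(E^\#_\perp)' .$$
Their difference is the first equation of (\ref{al}).

Let $\xi\in\R^3$. Recall that $-E_\perp^\#$ and $n\times B^\#$ are the odd and the even part of $\al$, and that $\int\rho_a\rho_a'ds=0$. The Plancherel identity gives
\begin{gather*}
\xi\cdot\int\rho E\,dy=-\langle\al,\rho_a'\xi_\perp\rangle,\\
\xi\cdot\int j\times B\,dy=\langle\al,n\times(\xi\times j^\#)\rangle=\langle\al,(n\cdot v)\rho_a'\xi_\perp-(n\cdot\xi)(\Gamma z)'\rangle .
\end{gather*}
The sum equals $-\langle\al,\nu\,(T(\xi,0))'\rangle$, which is the second equation of (\ref{al}).

In the same way, $B_\mu:=\int\mu B\,dy=\Gamma_2^*\al$. Since $y\rho=-\na\mu$, integration by parts gives
\begin{gather*}
\int\rho\,y\times(E+v\times B)\,dy=\int\mu\,\big(\curl E-(v\cdot\na)B\big)dy=-\dot B_\mu,\\
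\int\rho\,y\times\big((\om\times y)\times B\big)dy=\om\times\int\rho\,y\,(y\cdot B)\,dy=\om\times B_\mu .
\end{gather*}
Thus $I\dot\om=-\dot B_\mu+\om\times B_\mu$, that is, $\dot S=\om\times S$.\qed

\end{document}
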